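\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{lemma}{Lemma}
\newcommand{\res}{\mathord{\upharpoonright}}

\title[Large weight without irreducible bases]{Large weight without irreducible bases:\\ a short proof from one Cohen real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shelah forced a first countable space of uncountable weight in which no uncountable subspace has an irreducible base. We give a short proof of a stronger result: one Cohen real adds such a space. The space is defined by an explicit recursion, is zero-dimensional and Hausdorff, and has a countable network.
\end{abstract}

\maketitle

\section{Introduction}

A base $\mathcal B$ of a space $Y$ is \emph{irreducible} if it can be written as $\mathcal B=\bigcup_{x\in Y}\mathcal B_x$ so that, for every $x\in Y$, the family $\mathcal B_x$ is a neighbourhood base at $x$ and $\mathcal B_x^-=\bigcup_{y\ne x}\mathcal B_y$ is not a base of $Y$.

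\subsection*{Previous results}
Juh\'asz, Soukup and Szentmikl\'ossy \cite{JSS1} introduced this notion and showed that an irreducible base implies $w(Y)\ge |Y|$. They asked whether every first countable space of uncountable weight has an uncountable subspace with an irreducible base. In \cite{JSS2} they obtained a consistent positive answer to the analogous question at certain cardinals above $\omega_1$, for separable regular spaces. Shelah showed that the answer to the original question is consistently negative.

\begin{theorem}[Shelah \cite{Sh}]\label{A}
There is a c.c.c.\ poset $P$ of size $\omega_1$ such that in $V^P$ there is a first countable space $\langle\omega_1,\tau\rangle$ of uncountable weight in which no uncountable subspace has an irreducible base.
\end{theorem}

The only earlier proof I know is the one in \cite{Sh}. It forces with finite approximations to a base. Both the chain condition and the main property of the space come from an amalgamation lemma for isomorphic conditions. The amalgam needs auxiliary points, is built in two stages, and is verified in seven claims.

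\subsection*{What is new}
Let $\mathbb C=\omega^{<\omega}$, ordered by extension, be Cohen forcing.

\begin{theorem}\label{B}
Let $r\in\omega^\omega$ be $\mathbb C$-generic over $V$. In $V[r]$ there is a first countable, zero-dimensional Hausdorff space $X$ with a countable network such that $|X|=w(X)=\omega_1$ and no uncountable subspace of $X$ has an irreducible base.
\end{theorem}

Nothing beyond ZFC is assumed about $V$. To deduce Theorem~\ref{A}, take $P=\mathrm{Fn}(\omega_1,2)\times\mathbb C$, which is c.c.c.\ and has size $\omega_1$. Apply Theorem~\ref{B} over the extension by the first factor, and transfer the topology to $\omega_1$ by a bijection.

The proof of Theorem~\ref{B} is self-contained. It needs no special poset, no amalgamation of conditions and no $\Delta$-system argument. Forcing enters in a single density argument, in which a finite sequence is extended by one integer.

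The space consists of $\omega_1$ reals together with the nodes of the binary tree, which are isolated. From the usual neighbourhoods of each real $x$ we delete a subtree $T_x$. Lemma~\ref{local} ensures that this gives a topology of uncountable weight. Lemma~\ref{comparable} supplies inclusions $T_x\subseteq T_y$, which rule out irreducible bases.

\subsection*{Sources of ideas}
The recursion (\ref{def}) is modelled on the construction of compact neighbourhoods in the Kunen line \cite{JKR} and in Todor\v{c}evi\'c's locally compact S-space \cite[Chapter~2]{To}. Obtaining topological examples from one Cohen real goes back to Roitman \cite{Ro}. Raising the weight by deleting points of a countable dense set from metric neighbourhoods appears in \cite[Section~3]{JSS1}, although the spaces there do have irreducible bases. The chain of inclusions that ends our proof is the one used in \cite{Sh}.

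\section{A recursion and two lemmas}

In $V$, fix a set $L\subseteq 2^\omega$ and a well-ordering $\prec$ of $L$ of type $\omega_1$. For each $x\in L$ fix finite sets $F_0(x)\subseteq F_1(x)\subseteq\cdots$ whose union is $\{z\in L:z\prec x\}$. Put
\[
X=L\cup 2^{<\omega},\qquad [x]_n=\{t\in X: x\res n\subseteq t\}\quad(x\in L,\ n<\omega).
\]
The sets $[x]_n$ and $[y]_n$ are equal if $x\res n=y\res n$, and disjoint otherwise.

Let $r$ be $\mathbb C$-generic over $V$. Since $\mathbb C$ is countable, $\omega_1$ is preserved. In $V[r]$, define sets $K_x\subseteq L$ by $\prec$-recursion:
\begin{equation}\label{def}
K_x=\{x\}\cup\bigcup_{i<\omega}\ \bigcup_{z\in F_{r(i)}(x)}\bigl(K_z\cap[x]_i\bigr).
\end{equation}
The point $x$ and all terms with $i\ge n$ lie in $[x]_n$. So for every $n$ we can write $K_x$ as a \emph{finite} union:
\begin{equation}\label{split}
K_x=\bigl(K_x\cap[x]_n\bigr)\cup\bigcup_{i<n}\ \bigcup_{z\in F_{r(i)}(x)}\bigl(K_z\cap[x]_i\bigr).
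\end{equation}

\begin{lemma}\label{local}
Let $x,y\in L$. For all sufficiently large $n$, the set $K_x\cap[y]_n$ is contained in $K_y$, and is empty if $x\prec y$.
\end{lemma}

\begin{proof}
Fix $y$ and use induction on $x$. The case $x=y$ is trivial. Otherwise choose $m$ with $[x]_m\cap[y]_m=\emptyset$. By (\ref{split}), the set $K_x\cap[y]_m$ is covered by finitely many sets $K_z$ with $z\prec x$. Apply the induction hypothesis to these $z$, noting that if $x\prec y$ then each $z\prec y$.
\end{proof}

\begin{lemma}\label{comparable}
In $V[r]$, every uncountable $S\subseteq L$ contains distinct points $x,y$ with $K_x\subseteq K_y$.
\end{lemma}

\begin{proof}
If $\dot S$ is a name for $S$, then $S$ is the union of the ground model sets $\{x\in L:r\res n\Vdash \check x\in\dot S\}$ for $n<\omega$. One of these, say $Z$, is uncountable. By genericity, it suffices to show that every $p\in\mathbb C$ has an extension forcing $K_x\subseteq K_y$ for some distinct $x,y\in Z$.

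Let $p$ have length $n$. In $V$, run the recursion (\ref{def}) with $p$ in place of $r$:
\[
A_x=\{x\}\cup\bigcup_{i<n}\ \bigcup_{z\in F_{p(i)}(x)}\bigl(A_z\cap[x]_i\bigr).
\]
By induction on $x$, the set $A_x$ is finite and $p$ forces
\begin{equation}\label{finite}
K_x=\bigcup_{a\in A_x}\bigl(K_a\cap[a]_n\bigr).
\end{equation}
Indeed, substitute (\ref{finite}) for each $K_z$ in (\ref{split}). For $i<n$, intersecting with $[x]_i$ leaves the piece $K_a\cap[a]_n$ unchanged if $a\in[x]_i$, and removes it otherwise. The pieces that remain, together with $K_x\cap[x]_n$, are those indexed by $A_x$.

Still in $V$, list each $A_x$ as $a_1(x),\dots,a_l(x)$. As $Z$ is uncountable, there is an infinite sequence of distinct $x\in Z$ along which $l$ and all the restrictions $a_j(x)\res n$ are constant. Every infinite sequence in a well-ordered set has an infinite nondecreasing subsequence. Using this fact $l$ times, as in Dickson's lemma, we get distinct $x,y\in Z$ with
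\[
a_j(x)\preceq a_j(y)\quad\text{and}\quad[a_j(x)]_n=[a_j(y)]_n\qquad(1\le j\le l).
\]
Choose $N$ so large that $a_j(x)\in F_N(a_j(y))$ whenever $a_j(x)\ne a_j(y)$. Then $p^\frown\langle N\rangle$ forces
\[
K_{a_j(x)}\cap[a_j(x)]_n\subseteq K_{a_j(y)}\cap[a_j(y)]_n\qquad(1\le j\le l).
\]
This is trivial if $a_j(x)=a_j(y)$. Otherwise the left side is one of the terms with $i=n$ in the definition (\ref{def}) of $K_{a_j(y)}$. By (\ref{finite}), the condition $p^\frown\langle N\rangle$ forces $K_x\subseteq K_y$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Work in $V[r]$. For $x\in L$ and $n<\omega$ let
\[
T_x=\{z\res i: z\in K_x,\ i<\omega\}\subseteq 2^{<\omega},\qquad U_n(x)=[x]_n\setminus T_x .
\]
Note that $U_n(x)\cap L=[x]_n\cap L$. Every element of $T_x\cap[y]_n$ is an initial segment of an element of $K_x\cap[y]_n$. So Lemma~\ref{local} gives, for $x,y\in L$ and all sufficiently large $n$,
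\begin{equation}\label{trees}
T_x\cap[y]_n\subseteq T_y,\qquad\text{and}\qquad T_x\cap[y]_n=\emptyset\ \text{ if }x\prec y.
\end{equation}

\subsection*{The topology}
If $y\in U_k(x)\cap L$, then (\ref{trees}) gives $U_n(y)\subseteq U_k(x)$ for all large $n\ge k$. Hence the sets $U_n(x)$ and the singletons $\{s\}$, for $s\in2^{<\omega}$, form a base $\mathcal U$ of a topology on $X$, in which $\{U_n(x):n<\omega\}$ is a decreasing neighbourhood base at $x\in L$. Thus $X$ is first countable, and $w(X)\le|X|=\omega_1$.

Each $U_n(x)$ is closed: a non-isolated point $y$ outside it has $y\res n\ne x\res n$, so $U_n(y)$ misses it. Each $\{s\}$ is closed, since $s\notin U_n(y)$ when $n>|s|$. So $\mathcal U$ consists of clopen sets. They separate points because $\bigcap_nU_n(x)=\{x\}$. Hence $X$ is zero-dimensional and Hausdorff. The sets $[x]_n\cap L$ and $\{s\}$ form a countable network.

\subsection*{The weight is uncountable}
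Otherwise the base $\mathcal U$ has a countable subfamily that is a base. As countable subsets of $L$ are $\prec$-bounded, there is $y\in L$ such that each member of this subfamily is a singleton $\{s\}$ or a set $U_k(x)$ with $x\prec y$. Then
\[
y\in U_k(x)\subseteq U_0(y)
\]
for some $x\prec y$ and some $k$. By (\ref{trees}), for large $n\ge k$ we have $y\res n\notin T_x$, so $y\res n\in U_k(x)$. But $y\res n\in T_y$, so $y\res n\notin U_0(y)$, a contradiction.

\subsection*{No uncountable subspace has an irreducible base}
Suppose that $Y\subseteq X$ is uncountable and that $\langle\mathcal B_x:x\in Y\rangle$ witnesses the irreducibility of a base of $Y$. Let $x\in Y\cap L$. The family $\mathcal B_x^-$ contains a neighbourhood base at every other point of $Y$ but is not a base, so it contains no neighbourhood base at $x$. Thus there is $k_x$ such that
\begin{equation}\label{irr}
\text{no }W\in\mathcal B_x^-\text{ satisfies }x\in W\subseteq U_{k_x}(x).
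\end{equation}
Choose $W_x\in\mathcal B_x$ and $m_x\ge k_x$ with
\[
Y\cap U_{m_x}(x)\subseteq W_x\subseteq U_{k_x}(x).
\]
Since $Y\cap L$ is uncountable, the triple $(k_x,m_x,x\res m_x)$ takes a constant value $(k,m,s)$ on some uncountable $S\subseteq Y\cap L$. By Lemma~\ref{comparable} there are distinct $x,y\in S$ with $K_x\subseteq K_y$, and hence $T_x\subseteq T_y$. As $x\res m=y\res m$ and $k\le m$, we obtain
\[
x\in Y\cap U_m(y)\subseteq W_y\subseteq U_k(y)\subseteq U_k(x).
\]
Since $W_y\in\mathcal B_y\subseteq\mathcal B_x^-$, this contradicts (\ref{irr}). This proves Theorem~\ref{B}, and with it Theorem~\ref{A}. \qed

\end{document}
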